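\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A polynomial model of free representations]{Rogers-Ramanujan exact sequences and a polynomial model of free representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kawasetsu's Rogers-Ramanujan exact sequences for free representations over free generalized vertex algebras, for all complex values of the parameters. Every free representation is realized on the same ring $\CC[x_0,x_1,\ldots]$. The first map of the sequence multiplies by $x_0$, and the second sets $x_0$ equal to zero and renumbers the other variables. The proof needs no combinatorial bases, lattice vertex algebras or intertwining operators. The bases, the characters and the finite analogue of the sequence follow as consequences.
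\end{abstract}

\maketitle

\section{Introduction}

For every $g\in\CC$, the series
$$
F_g(z,q)=\sum_{r\geq0}\frac{z^rq^{gr^2/2}}{(q)_r},\qquad (q)_r=(1-q)\cdots(1-q^r),
$$
obeys the $q$-difference equation
\begin{equation}\label{rec}
F_g(z,q)=F_g(zq,q)+zq^{g/2}F_g(zq^g,q).
\end{equation}
The case $g=2$ is the \emph{Rogers-Ramanujan (RR) recursion} \cite{RR}, which S.~Capparelli, J.~Lepowsky and A.~Milas derived from an exact sequence of principal subspaces \cite{CLM}.

K.~Kawasetsu found such a lift for every $g$. His setting is the \emph{free generalized vertex algebra} $F(g)$ on one generator $b$ of locality order $-g$ \cite{R,K15}. For $m\in\CC$, its \emph{free representation} $\M(m)$ is the universal module generated by a vector $v_m$ for which $z^{-m}b(z)v_m$ is a power series. The main theorem of \cite{K24} (Theorem 4 there) says that the assignments $v_{m+g}\mapsto b(-m-1)v_m$ and $v_m\mapsto v_{m+1}$ define an exact sequence
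\begin{equation}\label{seqintro}
0\to\M(m+g)\to\M(m)\to\M(m+1)\to0
\end{equation}
of bigraded modules.

The purpose of this paper is to prove this theorem more simply. Put $P=\CC[x_0,x_1,\ldots]$ and $x(t)=\sum_{n\geq0}x_nt^n$. We show that $\M(m)$ is the space $P$ with the action
\begin{equation}\label{action}
b(z)\,x(u_1)\cdots x(u_l)=z^m\prod_{k=1}^l(z-u_k)^g\cdot x(z)x(u_1)\cdots x(u_l).
\end{equation}
The reason is that, in any module, solving \eqref{action} for the product of the $x$'s gives a symmetric power series, and a symmetric power series is the same thing as a linear map on homogeneous polynomials. Whatever $g$ and $m$ are, \eqref{seqintro} then becomes the visibly exact sequence
$$
0\to P\xrightarrow{\ x_0\ }P\to P/x_0P\to0.
$$

\subsection{Relation to earlier work}
In \cite{K24}, exactness is read off from monomial bases. The monomials are shown to span by repeated use of a straightening relation. For their independence, $\M(m)$ is mapped to a principal subspace in a lattice generalized vertex algebra, and the basis theorems of \cite{G,MP,K15} are invoked. The value $g=0$ requires a separate realization. For $g=2$ there is a route without bases: C.~Calinescu, J.~Lepowsky and A.~Milas \cite{CalLM} prove the presentation used in \cite{CLM} by a minimal counterexample argument, with an intertwining operator and translations acting on $\widehat{\mathfrak{sl}}_2$-modules.

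Both of our ingredients have known sources. The vertex operators on $P$ are given by R.~Borcherds' bicharacter construction \cite{B}, written here with complex exponents. The symmetric series are vector-valued versions of the correlation functions by which B.~Feigin and A.~Stoyanovsky described duals of principal subspaces \cite{SF}. For the free vertex algebras attached to symmetric quivers, V.~Dotsenko and S.~Mozgovoy identified the graded dual with a space of symmetric polynomials \cite{DM}. See also \cite{JKL}, where those algebras are compared with Joyce's vertex algebras through a lattice embedding. What we add is the observation that the symmetric series is itself the universal homomorphism out of Borcherds' model, and that in this model the maps of \eqref{seqintro} do not depend on the parameters.

\subsection{Features}
Since the universal property is checked directly, there is no straightening, no proof of linear independence, no passage to dual spaces and no comparison of characters. All $g,m\in\CC$ are treated at once, and only definitions are taken from the literature. The longest step, Proposition~\ref{propmodel}, is a routine check of axioms. It takes the place of the construction of lattice or affine modules, which the proofs above assume as known.

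\subsection{Organization}
Section~\ref{secgva} fixes the definitions and Section~\ref{secfree} constructs the model. In Section~\ref{secrr} we prove that the model is free and obtain \eqref{seqintro}. The finite analogue is deduced in Section~\ref{secfin}.

\subsection*{Notations.}
The ground field is $\CC$. A complex power of a sum, such as $(z+s-u)^g$, is expanded in non-negative powers of every summand except the first. Bold letters denote finite lists of variables. For $\bs=(s_1,\ldots,s_r)$ we put $z+\bs=(z+s_1,\ldots,z+s_r)$ and $(z+\bs)^m=\prod_i(z+s_i)^m$.

\section{Generalized vertex algebras}\label{secgva}

This section states the definitions of \cite{DL,BK}, in the form and generality used for the main theorem of \cite{K24}. The number $g\in\CC$ is fixed throughout.

\subsection{Definitions}
Our \emph{generalized vertex algebras} (GVAs) are $\ZZ$-graded, with phase $(r,r')\mapsto e^{\pi\sqrt{-1}grr'}$. Such an algebra is a space $V=\bigoplus_{r\in\ZZ}V^r$ with a vector $\one\in V^0$, a degree-preserving operator $\partial$, and a bilinear operation
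$$
Y(a,z)c=\sum_n a(n)c\,z^{-n-1}\in z^{grr'}V^{r+r'}((z))\qquad(a\in V^r,\ c\in V^{r'}).
$$
For $n\in-grr'+\ZZ$ we abbreviate
$$
[a,c]_n=(z-w)^nY(a,z)Y(c,w)-(-1)^{n+grr'}(w-z)^nY(c,w)Y(a,z).
$$
The axioms are the following.
\begin{enumerate}
\item Vacuum: $Y(\one,z)=\id$, $Y(a,z)\one\in a+zV[[z]]$ and $\partial\one=0$.
\item Translation covariance: $[\partial,Y(a,z)]=\partial_zY(a,z)$.
\item Locality: for homogeneous $a,c$, we have $[a,c]_n=0$ for some $n$.
\end{enumerate}

\subsection{GV modules}\label{subsecmod}
For $\mu\in\CC$, put $\delta_\mu(z,w)=\sum_{j\in-\mu+\ZZ}z^{-j-1}w^j$. A $V$-\emph{module of type} $m\in\CC$ is a space $M=\bigoplus_{l\in\ZZ}M^l$ with operators $Y(a,z)$, linear in $a\in V$, such that $Y(\one,z)=\id$ and the following holds. Let $a\in V^r$, $c\in V^{r'}$, $v\in M^l$ and $\mu=mr+grl$. Then $Y(a,z)v\in z^\mu M^{r+l}((z))$, and for all $n\in-grr'+\ZZ$ we have the \emph{Borcherds identity}
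\begin{align}\label{bor}
[a,c]_nv&=\sum_{j\geq0}\frac1{j!}\bigl(\partial_w^j\delta_\mu(z,w)\bigr)\,Y(a(n+j)c,w)v\\
&=\Res_y\,y^n\delta_\mu(z,w+y)\,Y(Y(a,y)c,w)v.\nonumber
\end{align}
The two right-hand sides agree by Taylor's formula. In the language of \cite{K24}, these are the GV modules with $\Delta_1(r,l)=-mr-grl+\ZZ$.

The type depends only on $m+\ZZ$. A module of type $m+g$ becomes one of type $m$ when its degrees are raised by one, since $(m+g)r+grl=mr+gr(l+1)$. This shift is understood in the first map of \eqref{seqintro}.

\section{Free generalized vertex algebras}\label{secfree}

In this section we record two standard facts about $F(g)$-modules and then let $F(g)$ act on a polynomial ring.

\subsection{Category $\cG(g)$}
The objects of $\cG(g)$ are the GVAs generated by an element $b$ of degree $1$ whose field $b(z)=Y(b,z)$ satisfies
\begin{equation}\label{loc}
(z-w)^{-g}b(z)b(w)=(w-z)^{-g}b(w)b(z).
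\end{equation}
The morphisms are the GVA homomorphisms preserving $b$. By definition, $F(g)$ is the initial object.

\begin{lemma}\label{lembasic}
Let $M$ and $M'$ be $F(g)$-modules of type $m$.
\begin{enumerate}
\item[(a)] The relation \eqref{loc} holds on $M$.
\item[(b)] A graded subspace of $M$ stable under all $b(n)$ is a submodule. A degree-preserving linear map $M\to M'$ commuting with $b(z)$ is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{loc} to $\one\in F(g)$. The right side involves only non-negative integral powers of $z$, and the coefficient of $w^0$ on the left is $z^{-g}b(z)b$. So the latter is a power series, and the residue in \eqref{bor} vanishes for $a=c=b$ and $n=-g$.

(b) Suppose that a graded subspace $U$ is stable under the modes of homogeneous elements $a$ and $c$. Then it is stable under the modes of $a(n)c$, by descending induction on $n$. Indeed, $a(n)c=0$ for large $n$, and for $v\in U$ the induction hypothesis reduces \eqref{bor} to $\delta_\mu(z,w)Y(a(n)c,w)v\equiv0$ modulo $U$. As $b$ generates $F(g)$, the first claim follows. For the second, apply the first to the graph of the map in $M\oplus M'$.
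\end{proof}

\subsection{A construction on the polynomial ring}
Let $P^r\subset P=\CC[x_0,x_1,\ldots]$ be the space of homogeneous polynomials of degree $r$. Write $x(\bs)=x(s_1)\cdots x(s_r)$. The coefficient of $s_1^{n_1}\cdots s_r^{n_r}$ in this series is $x_{n_1}\cdots x_{n_r}$. Hence, for any vector space $U$, the rule $\varphi\mapsto\varphi(x(\bs))$ is a bijection
\begin{equation}\label{sym}
\mathrm{Hom}_\CC(P^r,U)\xrightarrow{\ \sim\ }\{\text{symmetric series in }U[[s_1,\ldots,s_r]]\}.
\end{equation}

For $m\in\CC$ and lists $\bs,\bu$ of lengths $r,l$, set
\begin{equation}\label{defY}
\begin{gathered}
Y_m(x(\bs),z)\,x(\bu)=K(z;\bs,\bu)\,(z+\bs)^m\,x(z+\bs)\,x(\bu),\\
K(z;\bs,\bu)=\prod_{i,k}(z+s_i-u_k)^g.
\end{gathered}
\end{equation}
The right side is a power series in $\bs$ and $\bu$, symmetric in each list, with coefficients in $z^{mr+grl}P^{r+l}((z))$. By \eqref{sym}, it defines a bilinear operation $Y_m$ on $P$. For $b=x_0=x(0)$ it reduces to \eqref{action}.

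\begin{proposition}\label{propmodel}
With $\one=1$, $b=x_0$ and the derivation $\partial$ given by $\partial x(t)=x'(t)$, the pair $(P,Y_0)$ is an object of $\cG(g)$. The pair $(P,Y_m)$ is a module of type $m$ over it, generated by $1$.
\end{proposition}

\begin{proof}
We begin with \eqref{bor}. Take lists $\bs,\bt,\bu$ of lengths $r,r',l$, and put
$$
R(z,w)=K(z;\bs,\bu)K(w;\bt,\bu)\,(z+\bs)^m(w+\bt)^m\,x(z+\bs)x(w+\bt)x(\bu).
$$
Two applications of \eqref{defY} give each of
\begin{align*}
Y_m(x(\bs),z)Y_m(x(\bt),w)x(\bu)&=K(z-w;\bs,\bt)\,R(z,w),\\
Y_m(x(\bt),w)Y_m(x(\bs),z)x(\bu)&=K(w-z;\bt,\bs)\,R(z,w),\\
Y_m\bigl(Y_0(x(\bs),y)x(\bt),w\bigr)x(\bu)&=K(y;\bs,\bt)\,R(w+y,w).
\end{align*}
Let $\mu=mr+grl$ and $N=n+grr'\in\ZZ$. Define
$$
L(y)=y^nK(y;\bs,\bt)=y^N\prod_{i,j}\Bigl(1+\frac{s_i-t_j}y\Bigr)^g,
$$
so that $L(-y)=(-1)^Ny^nK(y;\bt,\bs)$. We use the two identities
\begin{align*}
(z-w)^j-(-1)^j(w-z)^j&=\Res_y\,y^j\delta_0(z,w+y)&&(j\in\ZZ),\\
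\delta_0(z,w+y)\,z^\kappa&=\delta_\mu(z,w+y)\,(w+y)^\kappa&&(\kappa\in\mu+\ZZ).
\end{align*}
The first is trivial for $j\geq0$, is the definition of $\delta_0$ for $j=-1$, and follows for $j<-1$ by differentiation in $w$. The second is a shift of the summation index. Together they yield
\begin{align*}
[x(\bs),x(\bt)]_n\,x(\bu)&=\bigl(L(y)|_{y=z-w}-L(-y)|_{y=w-z}\bigr)R(z,w)\\
&=\Res_y\,L(y)\,\delta_0(z,w+y)\,R(z,w)\\
&=\Res_y\,L(y)\,\delta_\mu(z,w+y)\,R(w+y,w),
\end{align*}
which is \eqref{bor}. All these products exist: the coefficient of a monomial in $\bs,\bt,\bu$ is a Laurent polynomial in $y$ in the case of $L$, and lies in $z^\mu w^{mr'+gr'l}P[[z,w]][z^{-1},w^{-1}]$ in the case of $R$.

For $m=0$ and large $n$, the identity \eqref{bor} gives locality. For $r=r'=1$, $s_1=t_1=0$ and $n=-g$ we have $L=1$, which gives \eqref{loc}. The vacuum axioms hold because $Y_m(1,z)=\id$ and $Y_0(x(\bs),z)1=x(z+\bs)$. For translation covariance, let $Q=Y_0(x(\bs),z)x(\bu)$ and $\partial_\bu=\sum_k\partial_{u_k}$. Since $\partial_z+\partial_\bu$ kills $K(z;\bs,\bu)$, we have $\partial Q=(\partial_z+\partial_\bu)Q$. Subtracting $Y_0(x(\bs),z)\partial x(\bu)=\partial_\bu Q$ leaves $\partial_zQ$, as required.

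Finally, \eqref{action} can be rewritten as
\begin{equation}\label{inv}
x(z)x(\bu)=z^{-m}\prod_{k=1}^l(z-u_k)^{-g}\cdot b(z)x(\bu).
\end{equation}
Taking coefficients shows that $P^{l+1}=\sum_nb(n)P^l$. So $1$ generates the module, and the case $m=0$ shows that $b$ generates the algebra.
\end{proof}

Through the morphism $F(g)\to(P,Y_0)$, the pair $(P,Y_m)$ becomes an $F(g)$-module, which we call $P(m)$.

\section{Free representations and RR exact sequences}\label{secrr}

We now identify $P(m)$ with the free representation and prove the main theorem.

\subsection{Free representations}
Consider pairs $(M,v)$, where $M$ is an $F(g)$-module of type $m$ and $v\in M^0$ satisfies
\begin{equation}\label{vac}
b(z)v\in z^mM[[z]].
\end{equation}
In terms of modes, this says that $b(-m+n)v=0$ unless $n$ is a negative integer. The \emph{free representation} $(\M(m),v_m)$ of order $-m$ is the cyclic pair of this kind that admits a unique homomorphism to every other. The pair $(P(m),1)$ is cyclic, and it satisfies \eqref{vac} because $b(z)1=z^mx(z)$.

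\begin{proposition}\label{propuniv}
For every pair $(M,v)$ as above, there is a unique homomorphism $\varphi:P(m)\to M$ with $\varphi(1)=v$. Thus $(\M(m),v_m)=(P(m),1)$.
\end{proposition}

\begin{proof}
Uniqueness holds because $1$ generates $P(m)$. For existence, imitate \eqref{inv} and set
\begin{equation}\label{defPhi}
\Phi_0=v,\qquad\Phi_{l+1}(z,\bu)=z^{-m}\prod_{k=1}^l(z-u_k)^{-g}\cdot b(z)\Phi_l(\bu).
\end{equation}
We claim that $\Phi_l$ is a symmetric power series in $l$ variables with coefficients in $M^l$. For $l\leq1$ this is the hypothesis on $v$. Assume the claim for $l$ and $l+1$. By \eqref{defPhi}, the series $\Phi_{l+2}(z,w,\bu)$ lies in $M^{l+2}((z))[[w,\bu]]$ and is symmetric in $w,u_1,\ldots,u_l$. Using \eqref{defPhi} twice, we also have
$$
\Phi_{l+2}(z,w,\bu)=\Bigl(z^{-m}w^{-m}\prod_{k=1}^l(z-u_k)^{-g}(w-u_k)^{-g}\Bigr)\cdot(z-w)^{-g}b(z)b(w)\Phi_l(\bu).
$$
The factor in large parentheses is a power series in $\bu$ whose coefficients are finite sums of monomials, and it is symmetric in $z,w$. The remaining factor is symmetric in $z,w$ by Lemma~\ref{lembasic}(a). Hence $\Phi_{l+2}$ is symmetric in all its variables. It has no negative powers of $w$, so it has none of $z$. This proves the claim.

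By \eqref{sym}, there is a degree-preserving linear map $\varphi:P\to M$ with $\varphi(x(\bu))=\Phi_l(\bu)$ for all $l$. By \eqref{action} and \eqref{defPhi},
$$
\varphi(b(z)x(\bu))=z^m\prod_k(z-u_k)^g\cdot\Phi_{l+1}(z,\bu)=b(z)\varphi(x(\bu)).
$$
So $\varphi$ is a homomorphism by Lemma~\ref{lembasic}(b).
\end{proof}

\subsection{Bigradings}
Fix $C\in\CC\setminus\{0\}$ and $D,S,E\in\CC$. Following \cite{K24}, we give the operator $b(-n)$ the bidegree $(C,n-1+D)$. We write $F(g;C,D)$ and $\M(m;S,E)$ for $F(g)$ and $\M(m)$, bigraded so that $\one$ has bidegree $(0,0)$ and $v_m$ has bidegree $(S,E)$.

This bigrading is explicit in the model. Let $P^r_d$ be the span of the monomials $x_{n_1}\cdots x_{n_r}$ with $n_1+\cdots+n_r=d$. By \eqref{action},
\begin{equation}\label{deg}
b(-n)P^r_d\subset P^{r+1}_{d+n-1-m-gr}.
\end{equation}
The bigrading is therefore obtained by placing $P^r_d$ in bidegree
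$$
\bigl(S+Cr,\ E+d+r(m+D)+gr(r-1)/2\bigr).
$$
Since $\sum_d\dim(P^r_d)q^d=1/(q)_r$, the character of $\M(m;S,E)$ is $z^Sq^EF_g(z^Cq^{m+D-g/2},q)$.

\subsection{The RR exact sequences}

\begin{theorem}[{\cite[Theorem 4]{K24}}]\label{thmmain}
For all $g,m\in\CC$, there are unique $F(g)$-module homomorphisms $\iota,\pi$ with $\iota(v_{m+g})=b(-m-1)v_m$ and $\pi(v_m)=v_{m+1}$, and
$$
0\to\M(m+g)\xrightarrow{\iota}\M(m)\xrightarrow{\pi}\M(m+1)\to0
$$
is exact. It preserves bidegrees when written as the sequence
$$
0\to\M(m+g;S+C,E+m+D)\to\M(m;S,E)\to\M(m+1;S,E)\to0
$$
of $F(g;C,D)$-modules.
\end{theorem}

(The statement in \cite{K24} has the misprint $\iota(v_{m+g})=v_m$. Its proof uses the map above.)

\begin{proof}
By Proposition~\ref{propuniv}, all three modules have underlying space $P$ and generator $1$. Let $\iota$ be multiplication by $x_0$. Let $\pi$ be the ring homomorphism with $\pi(x_0)=0$ and $\pi(x_{n+1})=x_n$. Then $\iota$ is injective, $\pi$ is surjective, and $\ker\pi=x_0P$. So the sequence is exact.

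Write $b_m(z)$ for the field \eqref{action}. Since $x_0=x(0)$ and $\pi(x(t))=t\,x(t)$, we have
\begin{align*}
b_m(z)\,\iota(x(\bu))&=z^m\,z^g\prod_k(z-u_k)^g\cdot x(z)x(0)x(\bu)=\iota\bigl(b_{m+g}(z)x(\bu)\bigr),\\
\pi\bigl(b_m(z)x(\bu)\bigr)&=z^m\,z\prod_ku_k(z-u_k)^g\cdot x(z)x(\bu)=b_{m+1}(z)\,\pi(x(\bu)).
\end{align*}
By Lemma~\ref{lembasic}(b) and the last paragraph of Section~\ref{subsecmod}, both maps are homomorphisms. They are determined by $\iota(1)=x_0=b(-m-1)v_m$ and $\pi(1)=1$. These two vectors have bidegrees $(S+C,E+m+D)$ and $(S,E)$, and both maps commute with every $b(n)$. The last assertion follows.
\end{proof}

Taking characters with $m=S=E=0$, $C=1$ and $D=g/2$ gives \eqref{rec}. The basis theorem on which the original proof rests is now a consequence.

\begin{corollary}
The following vectors form a basis of $\M(m)$:
$$
b(-n_r)\cdots b(-n_1)v_m,\qquad n_i=m+1+(i-1)g+k_i,
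$$
where $r\geq0$ and $0\leq k_1\leq\cdots\leq k_r$ are integers.
\end{corollary}

\begin{proof}
Call this vector $e_m(k_1,\ldots,k_r)$. By \eqref{deg} it lies in $P^r_d$, where $d=\sum_ik_i$. We show by induction on $r+d$, for all $m$ at once, that the vectors with given $r,d$ form a basis of $P^r_d$. This is clear if $r=0$ or $d<0$. Otherwise Theorem~\ref{thmmain} gives an exact sequence $0\to P^{r-1}_d\to P^r_d\to P^r_{d-r}\to0$. The vectors with $k_1=0$ are the images under $\iota$ of the $e_{m+g}(k_2,\ldots,k_r)$. Those with $k_1>0$ are sent by $\pi$ to the $e_{m+1}(k_1-1,\ldots,k_r-1)$. By induction these two families are bases of the outer terms.
\end{proof}

\section{Finite RR exact sequences}\label{secfin}

In this last section we show that the finite analogue of Theorem~\ref{thmmain} is the same sequence in finitely many variables. Let $g=p$ be a positive integer and let $k,m\in\ZZ$. Multiplying \eqref{loc} by $(z-w)^p$ shows that the modes of $b$ commute up to sign. So $J_k=\sum_{n\geq k}b(-n)\M(m)$ is a submodule, by Lemma~\ref{lembasic}(b). The quotients $\M_k(m)=\M(m)/J_k$ are the finite-dimensional $F(p)$-modules of \cite[Section 5]{K24}.

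\begin{proposition}[{cf.~\cite[Proposition 5]{K24}}]
If $k\geq m+2$, then $\iota$ and $\pi$ induce an exact sequence of $F(p)$-modules
$$
0\to\M_k(m+p)\to\M_k(m)\to\M_k(m+1)\to0,
$$
with the same shifts of bidegree as in Theorem~\ref{thmmain}.
\end{proposition}

\begin{proof}
Exactness in degree $0$ is clear. Let $r\geq1$ and $N=k-1-m-p(r-1)$. For $\bu$ of length $r-1$, formula \eqref{action} reads
$$
z^{-m-p(r-1)}\,b(z)x(\bu)=\prod_i(1-u_i/z)^p\cdot x(z)x(\bu).
$$
The coefficients on the left whose exponent of $z$ is at least $N$ span $J_k\cap P^r$. Neither $\prod_i(1-u_i/z)^p$ nor its inverse contains a positive power of $z$. Hence the corresponding coefficients of $x(z)x(\bu)$ span the same space, that is,
$$
J_k\cap P^r=\sum_{n\geq\max(N,0)}x_nP^{r-1}.
$$
Thus the degree $r$ part of $\M_k(m)$ is the space $A^r_N$ of homogeneous polynomials of degree $r$ in the variables $x_n$ with $0\leq n<N$. Replacing $(m,r)$ by $(m+p,r-1)$ leaves $N$ unchanged, and replacing $m$ by $m+1$ lowers it by one. So in degree $r$ our sequence is
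$$
0\to A^{r-1}_N\xrightarrow{\ x_0\ }A^r_N\xrightarrow{\ \pi\ }A^r_{N-1}\to0.
$$
This is exact if $N\geq1$. If $N\leq0$, then $k\geq m+2$ forces $r\geq2$, and all three terms vanish.
\end{proof}

\begin{thebibliography}{CalLM}

\bibitem[BK]{BK}
Bakalov, B., and V. Kac. ``Generalized vertex algebras.'' Proceedings of the 6th International Workshop ``Lie Theory and Its Applications in Physics'', Varna (2006): 3--25.

\bibitem[B]{B}
Borcherds, R. ``Quantum vertex algebras.'' arXiv:math/9903038 (1999).

\bibitem[CalLM]{CalLM}
Calinescu, C., J. Lepowsky, and A. Milas. ``Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, I: level one case.'' Int. J. Math. {\bf 19} (2008): 71--92.

\bibitem[CLM]{CLM}
Capparelli, S., J. Lepowsky, and A. Milas. ``The Rogers-Ramanujan recursion and intertwining operators.'' Comm. Contemp. Math. {\bf 5} (2003): 947--966.

\bibitem[DL]{DL}
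Dong, C., and J. Lepowsky. ``Generalized vertex algebras and relative vertex operators.'' Progr. Math. {\bf 112}, Birkh\"auser (1993).

\bibitem[DM]{DM}
Dotsenko, V., and S. Mozgovoy. ``DT invariants from vertex algebras.'' arXiv:2108.10338 (2021).

\bibitem[G]{G}
Georgiev, G. ``Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace.'' J. Pure Appl. Algebra {\bf 112} (1996): 247--286.

\bibitem[JKL]{JKL}
Jindal, S., S. Kaubrys, and A. Latyntsev. ``Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts.'' arXiv:2603.21707 (2026).

\bibitem[K15]{K15}
Kawasetsu, K. ``The free generalized vertex algebras and generalized principal subspaces.'' J. Algebra {\bf 444} (2015): 20--51.

\bibitem[K24]{K24}
Kawasetsu, K. ``Rogers-Ramanujan exact sequences and free representations over free generalized vertex algebras.'' arXiv:2401.17931 (2024).

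\bibitem[MP]{MP}
Milas, A., and M. Penn. ``Lattice vertex algebras and combinatorial bases: general case and W-algebras.'' New York J. Math. {\bf 18} (2012): 621--650.

\bibitem[RR]{RR}
Rogers, L., and S. Ramanujan. ``Proof of certain identities in combinatory analysis.'' Proc. Camb. Phil. Soc. {\bf 19} (1919): 211--216.

\bibitem[R]{R}
Roitman, M. ``Combinatorics of free vertex algebras.'' J. Algebra {\bf 255} (2002): 297--323.

\bibitem[SF]{SF}
Stoyanovskii, A., and B. Feigin. ``Functional models for representations of current algebras and semi-infinite Schubert cells.'' Funct. Anal. Appl. {\bf 28} (1994): 55--72.

\end{thebibliography}

\end{document}
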